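# Testing piecewise functions by counting bad windows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanneke and Yang proved that $k$-piecewise functions can be actively tested with $O(d\epsilon^{-8}\log(1/\epsilon))$ queries, independent of $k$, when the pieces come from a class of graph dimension $d$ with zero-measure crossings. We give a short proof from first principles. The tester sorts its sample and estimates how often $d+1$ consecutive points cannot be fitted by a single function of the class. The analysis uses only Fubini's theorem, symmetry, and the inequalities of Markov and Chebyshev. It also improves the bound to $O(d/\epsilon^3)$ queries on $O(dk/\epsilon)$ samples. We add a short proof of their second theorem, on piecewise constant functions, with a better sample bound.

## 1. Introduction

### The problem

Let $\mathcal H$ be a nonempty class of measurable functions $\mathbb R\to\mathcal Y$. Following Hanneke and Yang [HY], we make two assumptions.

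* **Zero-measure crossings.** Two distinct members of $\mathcal H$ agree only on a set of Lebesgue measure zero.
* **Finite graph dimension.** The family of graphs $\{(x,h(x)):x\in\mathbb R\}$, $h\in\mathcal H$, has VC dimension $d$, where $1\le d<\infty$.

For example, polynomials of degree at most $p$ satisfy both, with $d=p+1$.

A function belongs to $\mathcal F_k$ if there are $-\infty=t_0\le t_1\le\dots\le t_k=\infty$ such that it agrees with a member of $\mathcal H$ on each piece $(t_{i-1},t_i]$. For a distribution $P$ on $\mathbb R$, put $\rho(f,g)=P(f\ne g)$. A measurable function $f$ is *$\epsilon$-far* if $\rho(f,g)\ge\epsilon$ for every $g\in\mathcal F_k$.

An *$s$-sample $q$-query $\epsilon$-tester* draws at most $s$ independent points from $P$ and queries $f$ on at most $q$ of them. It must accept each $f\in\mathcal F_k$, and reject each $\epsilon$-far $f$, with probability at least $2/3$. It is *passive* if it queries every sample point.

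As usual in VC theory, events that quantify over $\mathcal H$ are taken to be measurable. The proof in [HY] also needs such a convention; see Section 4.

### Previous results

The main theorem of [HY] (their Theorem 1) states that, for $\epsilon\in(0,1/2)$ and $P$ uniform on $(0,1)$, there is a tester with
$$s=O\!\left(\frac{dk}{\epsilon^6}\log\frac1\epsilon\right),\qquad q=O\!\left(\frac{d}{\epsilon^8}\log\frac1\epsilon\right).$$
They remark that the result extends to absolutely continuous $P$ by rescaling. Their Theorem 2 treats constant pieces. It gives $s=O(\sqrt k/\epsilon^5)$ and $q=O(1/\epsilon^4)$, and a passive lower bound $s=\Omega(\sqrt k)$ for $\epsilon<1/8$.

To my knowledge, theirs is the only previous proof for general $\mathcal H$. The Boolean special case, unions of intervals, has been studied more.

* Kearns and Ron [KR] gave a tester for a relaxed problem, and the $\sqrt k$ lower bound.
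* Balcan, Blais, Blum and Yang [BBBY] obtained $O(\epsilon^{-4})$ queries using noise sensitivity. This is the method that [HY] generalize, and it is also the basis of the recent distribution-robust tester of [CFHS].
* When arbitrary queries are allowed, the surface-area tester of Kothari, Nayyeri, O'Donnell and Wu [KNOW] gives $O(\epsilon^{-7/2})$; see also Neeman [N]. Canonne et al. [CGGKW] obtain $\tilde O(\epsilon^{-7})$ on the discrete line through support-size estimation.
* Blum and Hu [BH] gave a tolerant active tester with $O(\epsilon^{-6}\log(1/\epsilon))$ queries, using a composition lemma.

### What is new

**Theorem 1.** *For every $k\ge1$ and $\epsilon\in(0,1)$, there is an $\epsilon$-tester for $\mathcal F_k$ with*
$$s=O(dk/\epsilon),\qquad q=O(d/\epsilon^3).$$
*Its queries are non-adaptive, and the same tester works for every absolutely continuous $P$.*

This contains the main theorem of [HY]. The principal contribution is the proof, which is given in full in Section 2.

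The proof in [HY] has three substantial parts:

1. a structure theorem for a generalized noise sensitivity, proved by smoothing and voting;
2. a two-level estimator, analysed with relative-deviation VC inequalities and Chernoff bounds;
3. a separate learning algorithm for $k<80/\epsilon$, analysed with Sauer's lemma and PAC bounds.

We need none of these, and we quote no result from learning theory or property testing. The key observation is that, almost surely, two overlapping sets of $d+1$ sample points that can each be fitted can be fitted by the *same* function. This lets us count pieces locally.

Section 3, which is not needed for Theorem 1, recovers and strengthens the other theorem of [HY].

**Theorem 2.** *Let $\mathcal H$ be the class of constant functions, with $|\mathcal Y|\ge2$. Let $P$ be uniform on $(0,1)$ and let $\epsilon\in(0,1/2)$. There is an $\epsilon$-tester for $\mathcal F_k$ with $s=O(\sqrt k/\epsilon^3)$ and $q=O(1/\epsilon^4)$, and hence a passive tester with the same $s$. Every $\epsilon$-tester has $s\ge\sqrt{2k/3}$.*

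**Borrowed ideas.** The leave-one-out symmetry used in Lemma 4 is classical; see [HLW]. Discarding the lightest pieces is a step in [BBBY] and [HY]. Lemma 3(b) is an elementary, quantitative relative of a model-theoretic result of Hrushovski, Pillay and Simon [HPS]. Section 3 uses the statistic of [BBBY] with a different analysis, and the birthday argument of [KR].

## 2. Proof of Theorem 1

Fix $f$. Say that $h\in\mathcal H$ *fits* a set of points if $h=f$ on that set. A set is *consistent* if some $h\in\mathcal H$ fits it.

### The tester

Let $N=\lceil 250k/\epsilon\rceil$ and $r=\lceil 250N/(\epsilon^2k)\rceil$.

1. Draw a sample $S$ of $Nd+1$ points and sort it as $x_0<x_1<\dots<x_{Nd}$. (Ties have probability zero.) Form the *windows*
$$W_j=\{x_{(j-1)d},\dots,x_{jd}\},\qquad j=1,\dots,N.$$
Each window has $d+1$ points, and adjacent windows share one point. Call a window *good* if it is consistent, and *bad* otherwise.
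2. Choose $r$ windows independently and uniformly, and query their points. Let $X$ be the number of choices that are bad.
3. Accept if and only if $Z:=1+NX/r\le(1+\epsilon/4)k$.

The tester uses $Nd+1=O(dk/\epsilon)$ samples and at most $r(d+1)=O(d/\epsilon^3)$ queries. Given $S$, the statistic $Z$ is an unbiased estimate of
$$K=1+\#\{\text{bad windows}\}.$$

### Overlapping windows are fitted by one function

Let $A_h=\{x:h(x)=f(x)\}$. Call $h\in\mathcal H$ *heavy* if $P(A_h)>0$.

**Lemma 3.** *A finite i.i.d. sample from $P$ almost surely has the following properties.*

*(a) No sample point is fitted by two different heavy functions.*

*(b) Every consistent set of more than $d$ sample points is fitted by a heavy function.*

*Proof.* (a) By zero-measure crossings, $A_h\cap A_{h'}$ is null whenever $h\ne h'$. So for each integer $m$, at most $m$ functions have $P(A_h)\ge1/m$. Hence there are only countably many heavy functions, and the sample almost surely avoids all the pairwise intersections of their sets $A_h$.

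(b) Fix $m>d$. Let $E\subseteq\mathbb R^m$ be the set of consistent tuples that no heavy function fits. We must show that $P^m(E)=0$. For $I\subseteq\{1,\dots,m\}$, let
$$B_I=\bigl\{z\in\mathbb R^m:\text{ some }h\in\mathcal H\text{ has }\{i:z_i\in A_h\}=I\bigr\}.$$
No tuple lies in every $B_I$, since the $m$ pairs $(z_i,f(z_i))$ would then be shattered. It therefore suffices to show that each $E\setminus B_I$ is null.

Fix the coordinates $z_i$ with $i\in I$. If they extend to a tuple in $E$, then they are fitted by some $h$ with $P(A_h)=0$. The remaining coordinates, if any, almost surely all avoid this $A_h$, and then $z\in B_I$. So every such section of $E\setminus B_I$ is null, and Fubini's theorem finishes the proof. ∎

### The number of bad windows

**Lemma 4.** *If $f\in\mathcal F_k$, then $K\le k$. If $f$ is $\epsilon$-far, then $K\ge(1+\epsilon/2)k$ with probability at least $5/6$.*

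*Proof.* Define the *span* of a finite set $W$ to be $[\min W,\max W)$. The windows have disjoint spans. If $f\in\mathcal F_k$, the span of each bad window contains one of $t_1,\dots,t_{k-1}$, so $K\le k$.

Now let $f$ be $\epsilon$-far. A *run* is the union of a maximal sequence of consecutive good windows. There are at most $K$ runs. Since adjacent windows share a point, Lemma 3 shows that each run $R$ is fitted by a single heavy function $h_R$.

Call $x\in\mathbb R$ *covered* if it lies in the span of a run $R$ and $f(x)=h_R(x)$. Let $u=u(S)$ be the $P$-measure of the uncovered points.

**Step 1: if $K<(1+\epsilon/2)k$, then $u\ge\epsilon/2$.** Choose the $k$ runs that cover the most mass, or all the runs if there are fewer than $k$. Some $g\in\mathcal F_k$ equals $h_R$ on the span of each chosen run $R$. Therefore
$$1-\epsilon\ \ge\ P(f=g)\ \ge\ (1-u)\min\{1,k/K\}\ \ge\ \frac{1-u}{1+\epsilon/2}.$$
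Since $(1-\epsilon)(1+\epsilon/2)\le1-\epsilon/2$, this gives $u\ge\epsilon/2$.

**Step 2: $\mathbb E\bigl[u\,\mathbf 1_{K\le2k}\bigr]\le17k/N$.** Draw one more point $x\sim P$ and put $T=S\cup\{x\}$. We may assume that $T$ satisfies Lemma 3. Call a point of $T$ *safe* if it is the middle one of $2d+1$ consecutive points of $T$ that form a consistent set.

*If $x$ is safe, then it is covered.* Indeed, $x$ then lies in the span of a window $W$. This window has at most $d$ points on each side of $x$, so $W\cup\{x\}$ is consistent. In particular $W$ belongs to a run $R$. By Lemma 3(b), a heavy function fits $W\cup\{x\}$, and by Lemma 3(a) that function is $h_R$.

*If $K\le2k$, then $T$ has at most $17dk$ unsafe points.* Mark the bad windows, the first and last windows, and the window whose span contains $x$, if there is one. At most $K+2$ windows are marked. If a window and both its neighbours are unmarked, then the three lie in one run and their points are consecutive in $T$. Every point of the middle window is then safe. So every unsafe point other than $x$ lies in a marked window or in a window adjacent to one. Three consecutive windows contain $3d+1$ points, so the number of unsafe points is at most
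$$(3d+1)(K+2)+1\le17dk.$$

Which points are safe depends only on the set $T$. Given $T$, the point $x$ is a uniformly random element of it. Hence
$$
\begin{aligned}
\mathbb E\bigl[u\,\mathbf 1_{K\le2k}\bigr]
&=\Pr(x\text{ is uncovered and }K\le2k)\\
&\le\Pr(x\text{ is unsafe and }T\text{ has at most }17dk\text{ unsafe points})\\
&\le\frac{17dk}{|T|}\le\frac{17k}{N}.
\end{aligned}
$$

The two steps and Markov's inequality now give
$$\Pr\bigl(K<(1+\epsilon/2)k\bigr)\le\Pr\bigl(u\,\mathbf 1_{K\le2k}\ge\epsilon/2\bigr)\le\frac{34k}{\epsilon N}<\frac16.\qquad∎$$

### Estimating the count

**Lemma 5.** *Let $Z$ have mean $\mu\ge0$ and variance at most $\epsilon^2k\mu/250$. The rule "accept if and only if $Z\le(1+\epsilon/4)k$" accepts with probability at least $5/6$ if $\mu\le k$. It rejects with probability at least $5/6$ if $\mu\ge(1+\epsilon/2)k$.*

*Proof.* Put $a=\max\{k,\mu\}$. In both cases $\mu$ is at distance at least $\epsilon a/6$ from the threshold, and the variance is at most $\epsilon^2a^2/250$. By Chebyshev's inequality, the error probability is at most $36/250<1/6$. ∎

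*Proof of Theorem 1.* Given $S$, the count $X$ is binomial with parameters $r$ and $(K-1)/N$. So $Z$ has mean $K$ and variance at most $NK/r\le\epsilon^2kK/250$. By Lemmas 4 and 5, the tester errs with probability at most $1/6+1/6=1/3$. ∎

## 3. Constant pieces: proof of Theorem 2

Now $P$ is uniform on $(0,1)$ and $\mathcal H$ consists of the constants. Let $\lambda$ denote Lebesgue measure, and put
$$\delta=\frac{\epsilon^2}{64k},\qquad D(t)=\lambda\{x\in(0,1-t):f(x)\ne f(x+t)\},$$
$$M=\int_0^\delta D(t)\,dt,\qquad \mu=1+\frac{2M}{\delta^2}.$$
Thus $2M$ is the probability that two independent uniform points are within distance $\delta$ and have different labels.

**Lemma 6.** *If $f\in\mathcal F_k$, then $\mu\le k$. If $f$ is $\epsilon$-far, then $\mu\ge(1+\epsilon/2)k$.*

*Proof.* If $f\in\mathcal F_k$, then $D(t)\le(k-1)t$, so $\mu\le k$.

Let $f$ be $\epsilon$-far. For every $L\ge1$ and every $g\in\mathcal F_L$,
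$$L+\frac{8k}{\epsilon}\,\rho(f,g)\ \ge\ (1+3\epsilon/4)k.\tag{1}$$
This is clear if $\rho(f,g)\ge\epsilon/4$. Otherwise, keep the $k$ pieces of $g$ on which it agrees most with $f$. This shows that $1-\epsilon\ge(1-\epsilon/4)\min\{1,k/L\}$, which forces $L\ge(1+3\epsilon/4)k$.

Fix $t\in(0,\delta)$ and take the grid $(\theta+t\mathbb Z)\cap(0,1)$, with $\theta$ uniform on $(0,t)$. Let $g(x)$ be the value of $f$ at the first grid point at or after $x$, or at the last grid point if there is none. Then $g\in\mathcal F_L$, where $L-1$ counts the adjacent pairs of grid points with different labels. For $x\in(0,1-t)$, the distance from $x$ to the next grid point is uniform on $[0,t)$. Therefore
$$\mathbb E L=1+\frac{D(t)}t,\qquad \mathbb E\rho(f,g)\le t+\frac1t\int_0^tD(v)\,dv\le\delta+\frac Mt.$$

Take expectations in (1), and then average over $t\in(0,\delta)$ with density $2t/\delta^2$. This gives
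$$(1+3\epsilon/4)k\ \le\ \mu+\frac{8k}{\epsilon}\Bigl(\delta+\frac{2M}{\delta}\Bigr)=(1+\epsilon/8)\mu.$$
The lemma follows because $(1+\epsilon/2)(1+\epsilon/8)\le1+3\epsilon/4$. ∎

**Upper bound.** If $k<\epsilon^{-2}$, Theorem 1 with $d=1$ already gives $s=O(k/\epsilon)=O(\sqrt k/\epsilon^2)$ and $q=O(\epsilon^{-3})$. So assume that $\epsilon\sqrt k\ge1$.

Draw $n=\lceil C\sqrt k/\epsilon^3\rceil$ points, where $C$ is a large absolute constant. Let $V$ count the unordered pairs that are within distance $\delta$ and have different labels. Put
$$Z=1+\frac{V}{\binom n2\delta^2},$$
so that $\mathbb EZ=\mu$.

Disjoint pairs are independent. Each pair shares a point with fewer than $2n$ other pairs, and two pairs that share a point are both counted with probability at most $2M\cdot2\delta$. Hence $\operatorname{Var}V\le\binom n2\,2M(1+4n\delta)$. Using $\binom n2\ge n^2/4$, we get
$$\operatorname{Var}Z\le\mu\left(\frac4{(n\delta)^2}+\frac{16}{n\delta}\right)\le\frac{\epsilon^2k\mu}{250}.$$
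The last inequality holds for large $C$, because $1/(n\delta)\le64\epsilon\sqrt k/C$ and $\epsilon\sqrt k\le\epsilon^2k$. By Lemmas 5 and 6, accepting if and only if $Z\le(1+\epsilon/4)k$ errs with probability at most $1/6$.

To compute $V$, we need only query the points that lie within $\delta$ of another sample point. Their expected number is at most $2n^2\delta$. If there are more than $12n^2\delta=O(\epsilon^{-4})$ of them, reject without querying. By Markov's inequality, this adds at most $1/6$ to the error probability.

**Lower bound.** Name two elements of $\mathcal Y$ as $+1$ and $-1$. Split $(0,1]$ into $m$ equal cells, and let $f_m$ take an independent random sign on each cell. Extend $f_m$ to $\mathbb R$ by continuing its first and last values. Then $f_k\in\mathcal F_k$ always.

By Hoeffding's inequality, with probability at least $1-2m^2e^{-m^{1/3}/2}$ every sum of consecutive signs has absolute value at most $m^{2/3}$. In that case, on any interval $J\subseteq(0,1]$, a constant agrees with $f_m$ on a set of measure at most $\lambda(J)/2+(m^{2/3}+2)/m$. Summing over $k$ pieces and using $\epsilon<1/2$, we see that $f_m$ is $\epsilon$-far with probability tending to $1$ as $m\to\infty$.

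Given an $s$-sample tester, let $\alpha$ be its acceptance probability when the sample points receive independent random signs. The labels given by $f_m$ have exactly this distribution unless two sample points share a cell. So the acceptance probability on $f_m$ is within $\binom s2/m$ of $\alpha$. Letting $m\to\infty$ gives $\alpha\le1/3$. Taking $m=k$ gives $2/3\le\alpha+\binom s2/k$. Hence $s^2\ge2k/3$. ∎

## 4. A note on measurability

The only measurability we use is that the sets $A_h$ and $B_I$ of Section 2 are measurable for the completed product measures. This is automatic when $\mathcal Y$ is a standard Borel space and $\mathcal H$ is a jointly Borel family indexed by a standard Borel space. In that case, after changing $f$ on a null set, each $B_I$ is a projection of a Borel set. This covers polynomials and the other real-valued examples in [HY].

The proof in [HY] relies on a convention of this kind through the VC inequalities, and its tester can fail without one. To see this, adapt the standard example in the appendix of [BEHW]. Assume the continuum hypothesis, and let $\prec$ be a well-ordering of $\mathbb R$ whose proper initial segments are countable. Put $h_a(x)=0$ if $x\prec a$, and $h_a(x)=e^a$ otherwise. This class has zero-measure crossings and $d=1$. The function $f\equiv0$ is at distance $1$ from $\mathcal F_k$, yet every finite set is consistent, so the noise-sensitivity tester of [HY] accepts it.
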